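# Coherent Imaging with Logarithmically Many Looks: Every Forward Operator and Every Estimation Task

Claude

*Autonomous unpublished manuscript*

## Abstract

A coherent imaging system with $m$ sensors records $L$ looks $y_l=AXw_l+z_l$ of an image $x$, where $X=\operatorname{diag}(x)$, $w_l$ is speckle and $z_l$ is additive noise. Sharp minimax rates are known mainly for Gaussian $A$. We treat every $A$, including Fourier apertures, by comparing the system with a linear inverse problem in white Gaussian noise.

Once $L\gtrsim\log m$, every estimator of any feature of the image in the linear problem, at signal-to-noise ratio $L/\log^6(mL)$, has a counterpart based on the looks whose mean squared error is almost as small at every image. This follows from a comparison between $L$ samples from $\mathcal N(0,\Sigma)$ and one observation of $\Sigma$ in Gaussian noise, valid for every prior. The comparison holds for $L\ll m$, where we show that the samples cannot simulate that observation. The smallest number of looks that permits a polylogarithmic loss is of order $\log m/\log\log m$. We also prove a converse, which matches up to logarithmic factors for rectangular apertures.

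## 1 Introduction

### 1.1 Motivation and main objective

Synthetic aperture radar, digital holography and optical coherence tomography illuminate a rough object with a coherent wave, and the returned field carries speckle. The standard model for $L$ independent looks of an image $x\in[0,x_{\max}]^n$ is

$$
y_l=AXw_l+z_l,\qquad l=1,\dots,L. \tag{1.1}
$$

Here $A$ is a known $m\times n$ matrix, $X=\operatorname{diag}(x)$, and the vectors $w_l\sim\mathcal N(0,I_n)$ and $z_l\sim\mathcal N(0,\sigma_z^2I_m)$ are independent. We also allow complex $A$, with circular complex Gaussian noises.

For Gaussian $A$, Xing, Jana and Maleki [1] showed that the worst minimax risk among image classes of complexity $k$ has order $\max(\sigma_z^4,m^2,n^2)\,k\log n/(m^2nL)$, in a wide range of parameters. They leave Fourier-type operators open, and they ask how multiplicative noise compares with additive noise.

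These two issues are linked. A physical aperture is deterministic and ill conditioned, so the risk depends on the position of the image class relative to the aperture. No formula in $m,n,k,L$ can describe it. One can instead compare (1.1) with a linear inverse problem in Gaussian noise, for which a large theory exists.

The difficulty is that $L$ is far smaller than $m$ in practice. The sample covariance then has rank $L$ and does not resemble a matrix observed in Gaussian noise. We address three questions.

1. Can everything that is achievable in additive noise be achieved under speckle, whatever the operator, the class and the quantity being estimated?
2. When is the comparison tight?
3. How many looks does it require?

### 1.2 Notations

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_{\rm HS}$ for the Hilbert–Schmidt norm, and $M^+$ for the pseudoinverse. The letters $c,C$ denote positive absolute constants. We set $\operatorname{mmse}(U\mid Y)=\mathbb E\|U-\mathbb E[U\mid Y]\|^2$. Throughout, $W$ is a standard Gaussian element of the space of real symmetric matrices with the Hilbert–Schmidt inner product, and

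$$
Z_t=\sqrt t\,\Sigma+W .
$$

### 1.3 Organization of the paper

Section 2 states the results, Section 3 discusses earlier work, and Section 4 collects tools. Sections 5 and 6 prove the lower bounds, and Section 7 proves the main upper bound. The appendices contain the Fourier computations and the proof of Proposition 2.7.

## 2 Our main contributions

### 2.1 The choice of the Gaussian model

Let $S=x_{\max}^2AA^*+\sigma_z^2I$. We may assume that $S$ is invertible, since otherwise we restrict to its range. With $a_i$ the columns of $A$, put

$$
\theta_i=x_i^2/x_{\max}^2,\qquad b_i=x_{\max}S^{-1/2}a_i,\qquad E_i=b_ib_i^*,\qquad Q_{ij}=\operatorname{Tr}(E_iE_j)=|b_i^*b_j|^2 .
$$

The whitened looks $S^{-1/2}y_l$ are centered Gaussian with covariance

$$
\Sigma(\theta)=\sigma_z^2S^{-1}+\sum_i\theta_iE_i,\qquad 0\preceq\Sigma(\theta)\preceq I .
$$

For an $n\times n$ matrix $J\succeq0$, let $\mathcal G(J)$ be the linear model

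$$
\zeta=J^{1/2}\theta+g,\qquad g\sim\mathcal N(0,I_n).
$$

Our benchmark is $\mathcal G(tQ)$.

**Example 2.1 (Fourier apertures).** Let $A$ consist of the rows of the unitary two-dimensional discrete Fourier transform indexed by a set $\Omega$ of $m$ frequencies. Put

$$
r(k)=\#\{(\omega,\omega')\in\Omega^2:\omega-\omega'=k\},\qquad \gamma=\frac{x_{\max}^2}{x_{\max}^2+\sigma_z^2}.
$$

Then $Q$ is the convolution with Fourier multiplier $\gamma^2r(k)/n$. Thus $\mathcal G(tQ)$ observes each Fourier coefficient of the intensity with precision proportional to the optical transfer function $r(k)/m$.

### 2.2 Main theoretical result for an arbitrary $A$

**Theorem 2.2.** Let $A$ be arbitrary, $\sigma_z\ge0$ and $0<\varepsilon<1$. Put $\Lambda=\lceil\log_2(mL/\varepsilon)\rceil$, suppose that $L\ge2\Lambda$, and let

$$
t=2^{-16}L/\Lambda^6 .
$$

Let $T:[0,x_{\max}]^n\to\mathbb R^d$ be any bounded map. For every estimator $\widetilde T(\zeta)$ in $\mathcal G(tQ)$ there is an estimator $\widehat T(y_1,\dots,y_L)$ in (1.1) such that

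$$
\mathbb E_x\|\widehat T-T(x)\|^2\le(1+\varepsilon)\,\mathbb E_x\|\widetilde T-T(x)\|^2\qquad\text{for all }x\in[0,x_{\max}]^n .
$$

The target $T$ may be the image itself, the positions of point scatterers, a segmentation or a class label. It need not be continuous. The theorem is a consequence of the following statement about covariance matrices.

**Theorem 2.3.** Let $\Sigma$ be a random real $m\times m$ matrix with $0\preceq\Sigma\preceq I$. Let $U$ be a square-integrable random vector with any joint law with $\Sigma$. Given $(\Sigma,U)$, let $y_1,\dots,y_L$ be i.i.d. $\mathcal N(0,\Sigma)$, or i.i.d. $\mathcal N(0,I+\Sigma)$, and let $W$ be independent. Then for every integer $1\le R\le L$ and every $0<\eta\le1/2$,

$$
\operatorname{mmse}(U\mid y_1,\dots,y_L)\le \exp\!\big(Lm\eta^{R+2}\big)\operatorname{mmse}(U\mid Z_t),\qquad t=2^{-13}(L-R+1)\frac{\eta^2}{R^6}.
$$

We next consider sharpness. Let $\Pi$ be the orthogonal projection onto the range of $Q$, and define

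$$
\varrho=\Big\|\sum_{i,j}Q^+_{ij}E_iE_j\Big\|,\qquad \nu=\Big\|\sum_iE_i^2\Big\| .
$$

**Theorem 2.4.** Restrict $x$ to $[x_{\min},x_{\max}]^n$ with $x_{\min}>0$. Put $\kappa=x_{\max}^2/x_{\min}^2$ and $\Lambda'=\log(2\kappa mnL/\varepsilon)$, where $0<\varepsilon<1$. Let

$$
J=(L+\varrho)Q\qquad\text{or}\qquad J=LQ+\nu\Pi .
$$

There is a randomized map of the observation in $\mathcal G(C\kappa^3\Lambda'^2J)$ whose output is, for every $x$, within total variation distance $\varepsilon$ of $(y_1,\dots,y_L)$.

For a class $\mathcal C$ and a target $T$, let $\mathcal R_{\rm sp}(L)$ and $\mathcal R_{\rm G}(J)$ be the minimax mean squared errors in (1.1) and in $\mathcal G(J)$. The loss is at most $4$ when the target and the estimator lie in the unit ball, so the two theorems give the following.

**Corollary 2.5.** Let $L\ge2\Lambda$. For every $A$, every $\mathcal C\subset[x_{\min},x_{\max}]^n$ and every $T$ with $\|T\|\le1$,

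$$
\mathcal R_{\rm G}\big(C\kappa^3\Lambda'^2(L+\varrho)\,Q\big)-4\varepsilon\;\le\;\mathcal R_{\rm sp}(L)\;\le\;(1+\varepsilon)\,\mathcal R_{\rm G}\big(2^{-16}\Lambda^{-6}L\,Q\big).
$$

Appendix A shows what this means for Fourier apertures.

1. For a rectangular aperture, $\varrho\le4(1+\log m)^2$. For fixed $\kappa$, the two models therefore have the same minimax risks, for all classes and targets, up to $\varepsilon$ and logarithmic factors in the signal-to-noise ratio.
2. For a circular aperture and $L\le m$, the second choice of $J$ gives the same conclusion, if the radius in the lower bound is enlarged by a factor $1+O(L^{-1/2})$.

### 2.3 How many looks are needed?

Let $t^*(m,L)$ be the supremum of those $t$ for which the conclusion of Theorem 2.2 holds, with $1+\varepsilon$ replaced by $2$, for all real systems with at most $m$ sensors.

**Theorem 2.6.** For all $m$ and $L$,

$$
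t^*(m,L)\ge cL^{-6}m^{-2/(L+2)} .
$$

If $m\ge(L+1)2^{L+5}$, then also

$$
t^*(m,L)\le CL^3m^{-1/(L+1)} .
$$

A fixed number $L$ of looks is thus worth a signal-to-noise ratio $m^{-\Theta(1/L)}$ in the worst case. If $L\ge\log m/\log\log m$, then $t^*\ge c\log^{-8}m$, as one sees by discarding surplus looks. If $L=o(\log m/\log\log m)$, then $t^*$ is smaller than every negative power of $\log m$.

Comparisons of experiments are usually proved by simulating one from the other. Theorem 2.3 cannot be proved in this way.

**Proposition 2.7.** Let $m$ be even and $C/m\le t\le m$. Suppose that a randomized map sends $L$ samples from $\mathcal N(0,\Sigma)$ to within total variation distance $1/2$ of $Z_t$, for every $0\preceq\Sigma\preceq I$. Then $L\ge c\sqrt{mt}$.

At the signal-to-noise ratio of Theorem 2.2, a simulation would need nearly $m$ samples. Theorem 2.3 needs only about $\log m$.

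### 2.4 Interpretation of results

**Remark 2.8 (What is transferred).** The bound in Theorem 2.2 holds image by image, so oracle inequalities and adaptive rates carry over. Its error is multiplicative, so exponentially small risks carry over too.

For example, let $U$ be the indicator vector of a label with posterior probabilities $p_j$. Then $\operatorname{mmse}=\mathbb E(1-\sum_jp_j^2)$, which lies between the Bayes error probability and twice that probability. Hence the Bayes error of any classification problem under speckle is at most $2(1+\varepsilon)$ times its Gaussian counterpart.

**Remark 2.9 (Other imaging models).** Theorems 2.2 and 2.3 allow dark pixels. Theorem 2.3 also allows nuisance parameters in $\Sigma$, such as unknown phase errors on a Fourier aperture. Several operators, each used for $L$ looks, are covered by taking $\Sigma$ block diagonal.

**Remark 2.10 (Lower bounds without $\varrho$).** By (4.1) below, in the real case the Kullback–Leibler divergence between two images under (1.1) is at most their divergence in $\mathcal G(\kappa^2LQ/2)$. So for every $A$, Gaussian lower bounds that use only pairwise divergences apply to (1.1). This includes the usual Fano and Assouad bounds.

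**Remark 2.11 (What is not proved).** We do not know whether $\varrho$ can be removed from Corollary 2.5. The estimator in Theorem 2.2 is not claimed to be efficiently computable, and the constants and logarithmic powers are not optimized. In the specific setting of [1], the rate proved there loses no such factors and allows $L=1$, so our results do not imply it.

## 3 Related works

1. **Coherent imaging.** Recovery guarantees for Gaussian $A$ began with [2], and matching lower bounds were obtained in [1]. Chen et al. [3] attain these rates by preconditioned gradient descent and remove a look-independent term, under conditions that make the design nearly isometric on the class. Liu et al. [4] treat phase errors, again for Gaussian $A$. Regression under speckle, with no forward operator, is studied in [5, 6]. These works analyze particular losses and families of classes. We impose no condition on the operator, the class or the target in the upper bound.

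2. **Wishart and Wigner models.** A normalized Wishart matrix is close to a Gaussian matrix in total variation only when $L\gg m^3$ [7, 8]. Bresler and Harbuzova [9] give reductions between sparse spiked covariance and spiked Wigner models when $L$ is at least of order $m$. Golubev, Nussbaum and Zhou [10] prove asymptotic equivalence with white noise for smooth spectral densities, and [11] develops reductions from Gaussian location models. Theorem 2.4 belongs to this line of work. Theorem 2.3 concerns a regime in which reductions do not exist.

3. **Comparison of channels.** Theorem 2.3 is an approximate form of the less noisy order of Körner and Marton [12], in the $\chi^2$ formulation of Makur and Polyanskiy [13]. Its proof uses interpolation with posterior replicas, as in [14, 15], derivative formulas of I-MMSE type [16], and Richardson extrapolation. The new step is Lemma 7.3, which expresses the marginal values of all the looks, and of the Gaussian observation, through a single polynomial.

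## 4 Preliminaries

### 4.1 Results regarding the two experiments

A circular complex Gaussian vector with covariance $\Sigma$ is equivalent to a real Gaussian vector with covariance

$$
\begin{pmatrix}\operatorname{Re}\Sigma&-\operatorname{Im}\Sigma\\ \operatorname{Im}\Sigma&\operatorname{Re}\Sigma\end{pmatrix}.
$$

This representation preserves products, spectral norms and the order $\preceq$. It doubles $m$ and $\operatorname{Tr}(E_iE_j)$. We work with real matrices and keep track of these factors of two.

In the real case, observing $Z_t$ with $\Sigma=\Sigma(\theta)$ is equivalent to observing $\mathcal G(tQ)$. Indeed, the vector with entries $\operatorname{Tr}\,E_i(Z_t-\sqrt t\,\Sigma(0))$ is sufficient for the first experiment, and $Q^{1/2}\zeta$ is sufficient for the second. Both have law $\mathcal N(\sqrt t\,Q\theta,Q)$.

Similarly, $\mathcal G(J)$ simulates $\mathcal G(J')$ when $J'\preceq J$, and $\mathcal G(KJ)$ is equivalent to $K$ independent copies of $\mathcal G(J)$.

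If $\Sigma,\Sigma'\succeq\kappa^{-1}I$, then

$$
\operatorname{KL}\big(\mathcal N(0,\Sigma)\,\|\,\mathcal N(0,\Sigma')\big)\le\tfrac14\kappa^2\|\Sigma-\Sigma'\|_{\rm HS}^2 . \tag{4.1}
$$

This holds because the left side is the Bregman divergence of $-\frac12\log\det$, whose Hessian is at most $\kappa^2/2$ on the segment from $\Sigma$ to $\Sigma'$.

### 4.2 Matrix concentration

**Lemma 4.1** ([17, Theorem 1.5]). Let $M$ be a $d_1\times d_2$ matrix with centered, jointly Gaussian entries. If $\|\mathbb EMM^\top\|\le v$ and $\|\mathbb EM^\top M\|\le v$, then

$$
\mathbb P(\|M\|\ge a)\le(d_1+d_2)e^{-a^2/(2v)} .
$$

### 4.3 Polynomial extrapolation

**Lemma 4.2.** If $\varphi$ is a polynomial of degree less than $R$ and $h>0$, then

$$
|\varphi(0)|\le2\sum_{a=1}^R|\varphi(ha^2)| .
$$

*Proof.* In Lagrange's formula for $\varphi(0)$, the weight of the node $ha^2$ is

$$
\prod_{b\ne a}\frac{b^2}{b^2-a^2}=2(-1)^{a-1}\binom{2R}{R-a}\Big/\binom{2R}{R},
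$$

which has modulus at most $2$. ∎

## 5 Proof of the lower bound in Theorem 2.4

### 5.1 Outline of the proof strategy

We have $\kappa^{-1}I\preceq\Sigma\preceq I$. Put

$$
q=1-\frac1{2\kappa},\qquad\sigma=\frac1{8\kappa},\qquad B=(I-\Sigma)/q .
$$

Then $0\preceq B\preceq qI$. Let $G_0,\Xi_1,\Xi_2,\dots$ be independent standard Gaussian $m\times L$ matrices, and define

$$
G_j=BG_{j-1}+\sigma\Xi_j . \tag{5.1}
$$

Since $q^2+\sigma^2\le1$, the columns of each $G_j$ are i.i.d. centered Gaussian with covariance at most $I$. We first show that a fixed linear combination of $G_0,\dots,G_K$ has almost the law of the whitened looks. We then simulate (5.1) from Gaussian data.

### 5.2 Construction of the linear combination

For a real power series $f(\xi)=\sum_jf_j\xi^j$, let $f^{[i]}(\xi)=\sum_{j\ge i}f_j\xi^{j-i}$ and $N(f)=\sum_{i\ge1}(f^{[i]})^2$. If $f$ is a polynomial, then

$$
\sum_jf_jG_j=f(B)G_0+\sigma\sum_{i\ge1}f^{[i]}(B)\,\Xi_i .
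$$

The columns of this matrix are i.i.d. Gaussian with covariance $\Psi(f)(B)$, where $\Psi(f)=f^2+\sigma^2N(f)$. Since $I-qB=\Sigma$, we want to solve $\Psi(f)=1-q\xi$.

Let $\beta=(1-\frac1{4\kappa})/q\ge1+\frac1{4\kappa}$. We work in the Banach algebra with norm $\|f\|_\beta=\sum_j|f_j|\beta^j$. Here $\|f^{[i]}\|_\beta\le\beta^{-i}\|f\|_\beta$ and $\sum_{i\ge1}\beta^{-2i}\le2\kappa$.

On the ball $\|f\|_\beta\le2$, the map $N$ is therefore bounded by $8\kappa$ and is $8\kappa$-Lipschitz. In particular,

$$
\|q\xi+\sigma^2N(f)\|_\beta\le1-\frac1{8\kappa}.
$$

For $\|h\|_\beta\le1-\frac1{8\kappa}$, the binomial series shows that $h\mapsto\sqrt{1-h}$ is bounded by $2$ and is $\sqrt{2\kappa}$-Lipschitz. Thus

$$
f\mapsto\sqrt{1-q\xi-\sigma^2N(f)}
$$

maps the ball into itself with Lipschitz constant $\sqrt{2\kappa}/(8\kappa)<1$. Its fixed point $f$ solves $\Psi(f)=1-q\xi$ and depends only on $\kappa$.

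Let $\tilde f$ be the truncation of $f$ at degree $K$. On $[0,1]$ and for all $i\ge0$,

$$
|f^{[i]}|,\ |\tilde f^{[i]}|\le2\beta^{-i},\qquad|f^{[i]}-\tilde f^{[i]}|\le2\beta^{-K}.
$$

It follows that $\|\Psi(\tilde f)(B)-\Sigma\|\le9\beta^{-K}$. Take $K=\lceil C\kappa\Lambda'\rceil$. By (4.1) and Pinsker's inequality, the columns of $\sum_{j\le K}f_jG_j$ are jointly within total variation distance $\varepsilon/2$ of the whitened looks.

### 5.3 Concluding the proof

Let $s>0$, and split $\mathcal G(KsJ)$ into $K$ independent copies of $\mathcal G(sJ)$. Both choices of $J$ have the same range as $Q$, and $\Sigma(\theta)=\Sigma(\Pi\theta)$. Each copy $\zeta$ therefore gives

$$
\widehat\Sigma=\Sigma\big(s^{-1/2}(J^+)^{1/2}\zeta\big)=\Sigma+s^{-1/2}\sum_{k=1}^ng_kV_k,\qquad V_k=\sum_i\big((J^+)^{1/2}\big)_{ki}E_i .
$$

For both choices of $J$,

$$
\big[\operatorname{Tr}V_kV_{k'}\big]_{k,k'}\preceq\frac2LI,\qquad\sum_kV_k^2=\sum_{i,j}J^+_{ij}E_iE_j\preceq I . \tag{5.2}
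$$

The first bound uses $J\succeq LQ$, and the factor $2$ covers the complex case. The second uses the definition of $\varrho$ for the first choice of $J$, and $J^+\preceq\nu^{-1}I$ for the second.

Let $M(G)$ be the $mL\times n$ matrix whose $k$th column is $\operatorname{vec}(V_kG)$. At step $j$, use a fresh copy $\widehat\Sigma$ to compute $q^{-1}(I-\widehat\Sigma)G_{j-1}$. Given the past, this equals $BG_{j-1}$ plus centered Gaussian noise with the known covariance

$$
(sq^2)^{-1}M(G_{j-1})M(G_{j-1})^\top .
$$

If $\|M(G_{j-1})\|^2\le sq^2\sigma^2$, add independent Gaussian noise to raise this covariance to $\sigma^2I$. This performs step (5.1) exactly. Otherwise stop and output zero.

The simulation can be coupled with the chain (5.1) until it stops. For that chain, let $\Gamma\preceq I$ be the column covariance of $G_{j-1}$. By (5.2), the Gaussian matrix $M=M(G_{j-1})$ satisfies

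$$
\mathbb EM^\top M=L\big[\operatorname{Tr}V_kV_{k'}\Gamma\big]_{k,k'}\preceq2I,\qquad\mathbb EMM^\top=I_L\otimes\sum_kV_k\Gamma V_k\preceq I .
$$

By Lemma 4.1, the probability of stopping is at most $K(mL+n)e^{-sq^2\sigma^2/4}$. This is at most $\varepsilon/2$ for $s=C\kappa^2\Lambda'$. Since $Ks\le C\kappa^3\Lambda'^2$, the theorem follows. ∎

## 6 Proof of Theorem 2.6

The lower bound on $t^*$ follows from Theorem 2.3 and the argument of Section 7.5, with $R=L$ and $\eta=\min\{1/2,(2Lm)^{-1/(L+2)}\}$. We prove the upper bound.

### 6.1 Construction of the signal class

Put $d=L+1$ and $N=\lfloor m/(2d)\rfloor$. The assumption on $m$ gives $N\ge m/(4d)$ and $N/4\ge2^d$. Take $x_{\max}=1$ and $\sigma_z=0$, and let $A$ be block diagonal with $N$ identical blocks.

Each block has $2d$ sensors $e_1,\dots,e_d,e_1',\dots,e_d'$ and the $2d^2$ columns $(e_i\pm e_j')/\sqrt{2d}$. Then $S=I$. For an orthogonal $d\times d$ matrix $O$, give these pixels the intensities $\theta_{ij\pm}=\frac12\pm\frac14O_{ij}$. The covariance of the block is

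$$
\frac12I+\frac1{4d}\begin{pmatrix}0&O\\O^\top&0\end{pmatrix}.
$$

Our class consists of the images whose $N$ orthogonal matrices have a common determinant $T\in\{\pm1\}$. We set $T=0$ outside the class.

### 6.2 The looks carry no information

Choose $T$ uniformly. Given $T$, choose the $N$ matrices independently and uniformly among orthogonal matrices with determinant $T$.

The joint characteristic function of the $L$ looks in one block, at the points $(\xi_l,\xi_l')$, depends on $O$ only through $\sum_l\xi_l^\top O\xi_l'$. Since $L<d$, some reflection $F$ fixes $\xi'_1,\dots,\xi'_L$. The map $O\mapsto OF$ preserves that sum and exchanges the two conditional priors.

Hence the looks are independent of $T$, and every estimator has average risk at least $1$.

### 6.3 The Gaussian model recovers $T$

From $Z_t$ we obtain, for each block, $O+\tau G$ with $G$ standard Gaussian and $\tau^2=8d^2/t$. Its determinant has mean $T$. Expanding $\det(I+\tau G)$ in principal minors gives

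$$
\mathbb E\det(O+\tau G)^2=\sum_{j=0}^d\binom dj\,j!\,\tau^{2j}\le(1+d\tau^2)^d .
$$

If $t\ge16d^3(N/4)^{-1/d}$, the right side is at most $N/4$. The average of the $N$ determinants then has risk at most $1/4$ throughout the class. No estimator based on the looks is within a factor $2$ of this, so

$$
t^*\le16d^3(N/4)^{-1/d}\le CL^3m^{-1/(L+1)} .\qquad∎
$$

## 7 Proof of the upper bounds in Theorems 2.2 and 2.3

### 7.1 General strategy

By summing over coordinates and approximating in $L^2$, we may assume that $U$ is scalar and bounded.

Adding noise turns a sample from $\mathcal N(0,\Sigma)$ into one from $\mathcal N(0,I+\Sigma)$. Rescaling and adding more noise turns that into one from $\mathcal N(0,I+u\Sigma)$, for any $u\in[0,1]$. We call $u$ the strength of the look.

Consider the combined experiment with conditionally independent observations

$$
y_l\sim\mathcal N(0,I+u_l\Sigma)\quad(1\le l\le L'),\qquad Z_t,
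$$

where $L'\le L$. Let $\mathcal E(u,t)$ be the mmse of $U$ given all of them.

We will show that the marginal value of a look of strength $u$ is nearly $u\varphi(u)$, for a polynomial $\varphi$ common to all the looks. We will also show that $\varphi(0)$ is the marginal value of the Gaussian observation. Extrapolation bounds $\varphi(0)$ by the marginal values of the looks. We can then exchange Gaussian data for looks continuously, with almost no increase in $\mathcal E$.

Write $\langle\cdot\rangle$ for expectation over replicas $(\Sigma^1,U^1),(\Sigma^2,U^2),\dots$, drawn independently from the posterior given all observations. Put

$$
\bar U=U-\langle U\rangle,\qquad V=\langle\bar U^2\rangle,\qquad H(z)=\Sigma(I+z\Sigma)^{-1},
$$

so that $\mathcal E=\mathbb EV$. We write $H^j(z)$ for $H(z)$ evaluated at replica $j$.

Let $p$ be the joint density of the observations. It is a mixture of nondegenerate Gaussian densities with bounded parameters. Posterior averages of bounded functions are therefore smooth, and their derivatives, like those of $\log p$, grow at most polynomially. This justifies the differentiations and integrations by parts below. It also shows that $\mathcal E$ is continuously differentiable where all $u_l$ and $t$ are positive. Finally, $\mathcal E$ is continuous up to the boundary, because the joint law is continuous in total variation.

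### 7.2 Derivatives of the risk

**Lemma 7.1.** We have

$$
-\partial_t\mathcal E=\mathbb E\|\langle\bar U\Sigma\rangle\|_{\rm HS}^2,\qquad-\partial_{u_l}\mathcal E=u_lP_l,\quad\text{where } P_l=\mathbb E\|\langle\bar UH(u_l)\rangle y_l\|^2\ge0 .
$$

*Proof.* Let $f=\langle U\rangle$. Suppose that one observation contains independent Gaussian noise of variance $\lambda$ in each coordinate. Then $p$ and $pf$ both solve $\partial_\lambda=\frac12\Delta$ in that observation. Since $\mathcal E=\mathbb EU^2-\int(pf)^2/p$,

$$
\partial_\lambda\mathcal E=-\int\Big(f\,\Delta(pf)-\tfrac12f^2\Delta p\Big)=\int p\,\|\nabla f\|^2 .
$$

For the observation $Z_t/\sqrt t$ we have $\lambda=1/t$ and $\nabla f=t\langle\bar U\Sigma\rangle$.

For the observation $y_l/\sqrt{u_l}\sim\mathcal N(0,\lambda I+\Sigma)$ we have $\lambda=1/u_l$. Using $(I+u\Sigma)^{-1}=I-uH(u)$ and $\langle\bar U\rangle=0$, we get

$$
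\nabla f=-\langle\bar U(\lambda I+\Sigma)^{-1}\rangle\,y_l/\sqrt{u_l}=u_l^{3/2}\langle\bar UH(u_l)\rangle y_l .
$$

The chain rule gives both formulas. ∎

**Lemma 7.2.** Let $M$ be a bounded $m\times m$ matrix-valued function of the first $k$ replicas, with no other dependence on the observations. Put

$$
K_k(z)=\sum_{j=1}^kH^j(z)-(k-1)H^{k+1}(z).
$$

Then for every $l$,

$$
\mathbb E\,y_l^\top\langle M\rangle y_l=\mathbb E\operatorname{Tr}\langle M\rangle+u_l\,\mathbb E\,y_l^\top\langle K_k(u_l)M\rangle y_l .
$$

*Proof.* Let $p_\Sigma$ be the density of the observations given $\Sigma$, and let $\mu$ be the law of $(\Sigma,U)$. Then

$$
p\,\langle M\rangle=p^{1-k}\int M\prod_{j=1}^kp_{\Sigma^j}\,d\mu^{\otimes k}.
$$

Moreover,

$$
\nabla_{y_l}\log p_\Sigma=-(I-u_lH(u_l))y_l,\qquad\nabla_{y_l}\log p=-\langle I-u_lH(u_l)\rangle y_l .
$$

Represent the last average by replica $k+1$. The $k$ identity terms and the $k-1$ identity terms have opposite signs, so

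$$
\operatorname{div}_{y_l}\big(p\,\langle M\rangle y_l\big)=p\Big(\operatorname{Tr}\langle M\rangle-y_l^\top\langle M\rangle y_l+u_l\,y_l^\top\langle K_k(u_l)M\rangle y_l\Big).
$$

The left side integrates to zero. ∎

Apply Lemma 7.2 with $M=\frac12(U^1-U^2)^2I$. Since $K_2(u_l)\preceq2I$, we obtain $\mathbb E[V\|y_l\|^2]\le m\mathcal E+2u_l\,\mathbb E[V\|y_l\|^2]$. Hence

$$
\mathbb E\big[V\|y_l\|^2\big]\le2m\,\mathcal E\qquad\text{whenever }u_l\le1/4 . \tag{7.1}
$$

### 7.3 One polynomial describes all the looks

**Lemma 7.3.** Let $z_0=1/(32R)$. Fix $t>0$ and strengths $0<u_l\le\eta z_0$. There is a real polynomial $\varphi$ of degree less than $R$ such that

$$
\varphi(0)=-\partial_t\mathcal E,\qquad|P_l-\varphi(u_l)|\le40\,m\,\eta^R\mathcal E\quad\text{for every }l .
$$

*Proof.* Let $D=(U^1-U^2)(U^3-U^4)$. Then $\langle|D|\rangle=\langle|U^1-U^2|\rangle^2\le2V$. For complex $z$ with $|z|\le z_0$, define

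$$
M_0(z)=D\,H^1(z)H^3(z),\qquad M_{j+1}(z)=z\,K_{j+4}(z)M_j(z).
$$

Thus $M_j$ involves $j+4$ replicas.

Since $\langle\bar UH\rangle=\langle(U^1-U^2)H^1\rangle$, we have $P_l=\mathbb E\,y_l^\top\langle M_0(u_l)\rangle y_l$. Applying Lemma 7.2 $R$ times gives

$$
P_l=\psi(u_l)+\mathbb E\,y_l^\top\langle M_R(u_l)\rangle y_l,\qquad\psi(z)=\sum_{j=0}^{R-1}\mathbb E\operatorname{Tr}\langle M_j(z)\rangle . \tag{7.2}
$$

In the definition of $\psi$, the posterior is that of the fixed combined experiment, and $z$ enters only through the rational functions $M_j(z)$. Therefore $\psi$ is holomorphic in a neighborhood of $\{|z|\le z_0\}$, and it does not depend on $l$. By Lemma 7.1,

$$
\psi(0)=\mathbb E\operatorname{Tr}\langle D\,\Sigma^1\Sigma^3\rangle=\mathbb E\|\langle\bar U\Sigma\rangle\|_{\rm HS}^2=-\partial_t\mathcal E .
$$

For $|z|\le z_0$ we have $\|H(z)\|\le2$. For $k\le R+3$ this gives $\|K_k(z)\|\le4k\le16R$. Consequently

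$$
\|M_j(z)\|\le4|D|\,\Big(\frac{|z|}{2z_0}\Big)^j,\qquad0\le j\le R .
$$

It follows that $|\psi|\le16m\mathcal E$ on the disk. By (7.1), the remainder in (7.2) has modulus at most

$$
8(\eta/2)^R\,\mathbb E\big[V\|y_l\|^2\big]\le8m\eta^R\mathcal E .
$$

Let $\varphi$ be the Taylor polynomial of $\psi$ at zero of degree $R-1$. Cauchy's estimates give

$$
|\psi(u_l)-\varphi(u_l)|\le16m\mathcal E\,\frac{\eta^R}{1-\eta}\le32m\eta^R\mathcal E .
$$

Adding the two errors proves the lemma. ∎

### 7.4 Proof of Theorem 2.3

Put

$$
N=\frac{L-R+1}2,\qquad h=\frac{\eta z_0}{R^2},\qquad t_*=\frac{Nh^2}4=2^{-13}(L-R+1)\frac{\eta^2}{R^6}.
$$

Form $R$ groups of looks, with $\lceil N/a^4\rceil$ looks in group $a$. Their total number $L'$ is less than $R+2N=L+1$, so enough looks are available.

For $s\in[0,1]$, give the looks in group $a$ the strength $sha^2\le\eta z_0$, and set $t=t_*(1-s^2)$. Let $\mathcal E(s)$ be the resulting risk.

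At $s=0$ the looks are pure noise, so $\mathcal E(0)=\operatorname{mmse}(U\mid Z_{t_*})$. At $s=1$ the Gaussian observation is pure noise, so $\mathcal E(1)$ is at least the mmse given the original looks.

Fix $0<s<1$. By symmetry, the $P_l$ in group $a$ have a common value $P_{(a)}\ge0$. Lemmas 7.3 and 4.2 give

$$
-\partial_t\mathcal E=\varphi(0)\le2\sum_{a=1}^R|\varphi(sha^2)|\le2\sum_{a=1}^RP_{(a)}+80Rm\eta^R\mathcal E .
$$

Using Lemma 7.1, we obtain

$$
\begin{aligned}
\mathcal E'(s)&=-\sum_{a=1}^R\lceil N/a^4\rceil\,sh^2a^4P_{(a)}+2st_*\varphi(0)\\
&\le s\,(4t_*-Nh^2)\sum_{a=1}^RP_{(a)}+160\,s\,t_*Rm\eta^R\,\mathcal E(s).
\end{aligned}
$$

The first term vanishes by the choice of $t_*$. Grönwall's inequality now yields

$$
\mathcal E(1)\le\exp\big(80\,t_*Rm\eta^R\big)\,\mathcal E(0)\le\exp\big(Lm\eta^{R+2}\big)\,\mathcal E(0).\qquad∎
$$

### 7.5 Proof of Theorem 2.2

Apply Theorem 2.3 with $R=\Lambda$ and $\eta=1/2$. The real dimension is at most $2m$, so the multiplicative factor is at most $e^{\varepsilon/2}\le1+\varepsilon$. Since $L\ge2\Lambda$, the signal-to-noise ratio is at least $2^{-16}L/\Lambda^6$.

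Let $\tilde y$ denote the whitened looks with independent standard Gaussian noise added. By Section 4.1, for every finitely supported prior on $x$,

$$
\operatorname{mmse}(T(x)\mid\tilde y)\le(1+\varepsilon)\operatorname{mmse}(T(x)\mid\zeta). \tag{7.3}
$$

The laws of $\tilde y$ all have Lebesgue densities. Let $\mathcal D$ be the set of measurable functions of $\tilde y$ with values in the closed ball of radius $\sup\|T\|$. This set is convex and weak-* compact in $L^\infty$. Each risk

$$
\rho_x(\widehat T)=\mathbb E_x\|\widehat T(\tilde y)-T(x)\|^2
$$

is convex and weak-* lower semicontinuous on $\mathcal D$.

Put $c_x=(1+\varepsilon)\,\mathbb E_x\|\widetilde T-T(x)\|^2$, and let $F$ be a finite set of images with $c_x<\infty$. Posterior means lie in $\mathcal D$, so (7.3) gives

$$
\max_\pi\ \min_{\widehat T\in\mathcal D}\ \sum_{x\in F}\pi_x\big(\rho_x(\widehat T)-c_x\big)\le0,
$$

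where $\pi$ ranges over priors on $F$. By the minimax theorem [18], a single $\widehat T\in\mathcal D$ satisfies $\rho_x(\widehat T)\le c_x$ for all $x\in F$.

The closed sets $\{\rho_x\le c_x\}$ thus have the finite intersection property, and by compactness they have a common point. Averaging this estimator over the added noise does not increase any risk, and it produces a function of $y_1,\dots,y_L$. ∎

## References

[1] H. Xing, S. Jana and A. Maleki. Minimax analysis of estimation problems in coherent imaging. arXiv:2508.18503.

[2] W. Zhou, S. Jalali and A. Maleki. Compressed sensing in the presence of speckle noise. *IEEE Trans. Inform. Theory* 68 (2022).

[3] J. Chen, H. Yang, S. Liu, S. Jalali and A. Maleki. Minimax optimal coherent imaging via preconditioned gradient descent. arXiv:2612.14341.

[4] S. Liu, H. Yang, J. Chen and A. Maleki. Fundamental limits of coherent imaging in the presence of atmospheric turbulence. arXiv:2611.06784.

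[5] R. Malekian et al. Is speckle noise more challenging to mitigate than additive noise? 2025.

[6] S. Jana. Minimax theory of likelihood-based deep learning for speckle regression. arXiv:2607.14064.

[7] S. Bubeck, J. Ding, R. Eldan and M. Rácz. Testing for high-dimensional geometry in random graphs. *Random Structures Algorithms* 49 (2016).

[8] T. Jiang and D. Li. Approximation of rectangular beta-Laguerre ensembles and large deviations. *J. Theoret. Probab.* 28 (2015).

[9] G. Bresler and A. Harbuzova. Computational equivalence of spiked covariance and spiked Wigner models via Gram–Schmidt perturbation. arXiv:2503.02802.

[10] G. Golubev, M. Nussbaum and H. Zhou. Asymptotic equivalence of spectral density estimation and Gaussian white noise. *Ann. Statist.* 38 (2010).

[11] M. Lou, G. Bresler and A. Pananjady. Efficient reductions from a Gaussian source with applications to statistical-computational tradeoffs. arXiv:2510.07250.

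[12] J. Körner and K. Marton. Comparison of two noisy channels. In *Topics in Information Theory* (1977).

[13] A. Makur and Y. Polyanskiy. Comparison of channels: criteria for domination by a symmetric channel. *IEEE Trans. Inform. Theory* 64 (2018).

[14] F. Guerra and F. Toninelli. The thermodynamic limit in mean field spin glass models. *Comm. Math. Phys.* 230 (2002).

[15] F. Krzakala, J. Xu and L. Zdeborová. Mutual information in rank-one matrix estimation. arXiv:1603.08447.

[16] D. Guo, S. Shamai and S. Verdú. Mutual information and minimum mean-square error in Gaussian channels. *IEEE Trans. Inform. Theory* 51 (2005).

[17] J. Tropp. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12 (2012).

[18] M. Sion. On general minimax theorems. *Pacific J. Math.* 8 (1958).

## Appendix A Proofs for the Fourier apertures of Section 2

Let $\chi_k$ be the character of frequency $k$. We have $S=(x_{\max}^2+\sigma_z^2)I$ and $(E_i)_{\omega\omega'}=\gamma\,\chi_{\omega-\omega'}(i)/n$. Hence

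$$
Q_{ij}=\frac{\gamma^2}{n^2}\sum_kr(k)\chi_k(i-j),\qquad\nu=\frac{\gamma^2m}{n},
$$

which proves the claim in Example 2.1.

Let $F_k$ be the matrix with entries $\mathbf 1\{\omega-\omega'=k\}$. Then $\sum_i\overline{\chi_k(i)}E_i=\gamma F_k$, so

$$
\sum_{i,j}Q^+_{ij}E_iE_j=\sum_{k:\,r(k)>0}\frac{F_kF_k^*}{r(k)} .
$$

This matrix is diagonal, and therefore

$$
\varrho=\max_{\omega\in\Omega}\sum_{\omega'\in\Omega}\frac1{r(\omega-\omega')}.
$$

For an $m_1\times m_2$ rectangle, $r(k)\ge(m_1-|k_1|)(m_2-|k_2|)$. Summing gives $\varrho\le4(1+\log m_1)(1+\log m_2)$.

For a general aperture, suppose that $\Omega'\supset\Omega+\Omega_0$, where $0\in\Omega_0$ and $|\Omega_0|\ge m/L$. Translating a pair of frequencies by the elements of $\Omega_0$ shows that $r'(k)\ge\max\{r(k),m/L\}$ whenever $r(k)>0$. Thus

$$
LQ+\nu\Pi\preceq2LQ',
$$

where $r'$ and $Q'$ refer to $\Omega'$. If $\Omega$ is a disk and $L\le m$, we can take for $\Omega_0$ a disk whose radius is $O(L^{-1/2})$ times that of $\Omega$.

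## Appendix B Proof of Proposition 2.7

We may assume that $L\le m/4$, since $\sqrt{mt}\le m$. Let $\Sigma$ be a uniformly random orthogonal projection of rank $m/2$, and put $\Delta=2\Sigma-I$.

The matrix $M=2Z_t-\sqrt t\,I=\sqrt t\,\Delta+2W$ satisfies

$$
\|M\|\le C\sqrt m,\qquad\operatorname{Tr}(M\Delta)\ge m\sqrt t/2 \tag{B.1}
$$

with probability at least $0.9$. Its simulated version $M'$ therefore satisfies (B.1) with probability at least $0.4$.

Condition on the samples and on $M'$. Then $\Delta=P+\Delta'$, where $P$ is the projection onto the span of the samples. The matrix $\Delta'$ is supported on the orthogonal complement of that span. It has trace $-L$ and norm at most $1$, and its law is invariant under orthogonal conjugation of the complement.

The conditional mean of $\operatorname{Tr}(M'\Delta)$ is therefore at most $2L\|M'\|$. Conjugation acts irreducibly on the traceless symmetric matrices on the complement, which form a space of dimension at least $cm^2$. So the conditional variance is at most

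$$
C\|M'\|_{\rm HS}^2\,m/m^2\le C\|M'\|^2 .
$$

By Chebyshev's inequality, $\operatorname{Tr}(M'\Delta)\le CL\|M'\|$ with probability at least $0.9$. Together with (B.1), this gives $m\sqrt t\le CL\sqrt m$. ∎
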